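# Priestley-style duality for arbitrary logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain a Priestley-style duality for the algebraic counterpart of every propositional logic. For finitary, congruential, filter-distributive logics with theorems, our dual category is exactly that of Esteban and Jansana, so their theorem extends with all four hypotheses removed. We also give a version whose morphisms are functions, and we characterize dually filter-distributivity and the existence of a finite disjunction.

## 1. Introduction

Boolean algebras, Heyting algebras and Hilbert algebras can be represented by clopen up-sets of compact ordered spaces whose points are filters of a logic. Esteban and Jansana [6], building on the duality for distributive semilattices of [2], turned this observation into a general theorem. If a logic $\mathcal S$ is finitary, congruential and filter-distributive, and has theorems, then its algebraic counterpart $\mathsf{Alg}\,\mathcal S$ is dually equivalent to a category of Priestley spaces endowed with an algebra of clopen up-sets. We know of no later extension of this theorem.

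Each of the four hypotheses excludes familiar logics. The conjunction fragment and the equivalence fragment of classical logic are not filter-distributive. The logic of lattices has no theorems. Global S5 and Łukasiewicz logic are not congruential, and the logic of the standard Łukasiewicz matrix is not finitary. The construction of [6] really fails in such cases. Without distributivity its space need not be compact (Example 3.6), and without congruentiality the filters may be unable to distinguish two homomorphisms (Remark 3.12).

The purpose of this paper is to remove all four hypotheses. We make two changes. First, we take as points the filters that respect every valid argument by cases, and we replace the density axiom of [6] by one on maximal points. This deals with all finitary congruential logics. Second, we examine the elements of an algebra through a set $\Delta$ of contexts. Every logic has a suitable $\Delta$, and for congruential logics the trivial context suffices.

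The result is a dual equivalence for every logic (Theorem 3.18) which, under the four hypotheses, is literally that of [6] (Theorem 3.19). Its spaces are the smallest compact ones that represent the relevant filter generation (Proposition 3.14). By enlarging them as little as possible we obtain a second duality, again for every logic, with functions as morphisms and ordinary composition (Theorem 3.22). As in [6], a dual object carries an algebra and its axioms mention filter generation. In general it also depends on the choice of $\Delta$.

Several ingredients are known. The relation we use for arguments by cases is Scott's greatest multiple-conclusion extension of a consequence relation [17]; see also [16]. For lattices it underlies the distributive envelope of Gehrke and van Gool [9]. Hofmann and Lawson [11] showed that the closure of the irreducible elements of a continuous lattice is its least closed order-generating set. We prove directly the cases of these facts that we need. The link between optimal filters of distributive semilattices and algebraic lattices is studied in [1], and Celani and González [4] use irreducible filters in a spectral-style duality for all semilattices. Referential algebras come from Wójcicki [18], and Jansana and Palmigiano [13] gave a duality for them without topology. Separating formulas by points that are not models of the logic goes back to Malinowski's pseudo-referential semantics [14]. Our relational morphisms are those of [2, 6].

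Section 2 contains the preliminaries. Section 3 develops the representation and the two dualities. Section 4 gives the dual forms of filter-distributivity and of the existence of a finite disjunction.

## 2. Preliminaries

### 2.1. Notation

We write $U^c$ for relative complement and $\max(U)$ for the set of maximal elements of $U$. The intersection of the empty family of subsets of a set is the whole set. For $R\subseteq X\times Y$ we put $R(x)=\{y:(x,y)\in R\}$ and $\Box_R(U)=\{x:R(x)\subseteq U\}$.

The power set $\mathcal P(A)$ carries the product topology. A base consists of the clopen sets
$$[U;V]=\{F\subseteq A: U\subseteq F,\ F\cap V=\emptyset\},\qquad U,V\subseteq A\text{ finite}.$$
Ordered by inclusion, $\mathcal P(A)$ is a Priestley space. For every map $h:A\to A'$, the map $h^{-1}[\cdot]:\mathcal P(A')\to\mathcal P(A)$ is continuous.

A family $Z\subseteq\mathcal P(A)$ *satisfies* a pair $(U,V)$ of finite sets if every member of $Z$ that includes $U$ meets $V$, that is, if $Z\cap[U;V]=\emptyset$. Since the sets $[U;V]$ form a base, we have the following.

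**Lemma 2.1.** *A set $F$ is in the closure $\overline Z$ if and only if $\{F\}$ satisfies every pair that $Z$ satisfies. In particular, $Z$ and $\overline Z$ satisfy the same pairs, and two closed families that satisfy the same pairs are equal.*

### 2.2. Logics and their algebras

A *logic* $\mathcal S$ is a substitution-invariant consequence relation $\vdash_{\mathcal S}$ on a formula algebra $\mathbf{Fm}$ with countably infinitely many variables. An *$\mathcal S$-filter* of an algebra $\mathbf A$ is a set $F\subseteq A$ such that $v[\Gamma]\subseteq F$ implies $v(\psi)\in F$, whenever $\Gamma\vdash_{\mathcal S}\psi$ and $v\in\mathrm{Hom}(\mathbf{Fm},\mathbf A)$. The $\mathcal S$-filters form a closure system $\mathrm{Fi}_{\mathcal S}(\mathbf A)$, with closure operator $\mathrm{Fg}_{\mathcal S}$. Those of $\mathbf{Fm}$ are the theories. A *closure base* is a family of filters such that every filter is an intersection of its members.

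We write $a\le b$ if $b\in\mathrm{Fg}_{\mathcal S}(a)$, and $a\equiv b$ if $a\le b\le a$. The logic is *congruential* if $\equiv$ is a congruence on every algebra, and *filter-distributive* if every lattice $\mathrm{Fi}_{\mathcal S}(\mathbf A)$ is distributive. An *$\mathcal S$-algebra* is an algebra on which the identity is the only congruence included in $\equiv$. These algebras and their homomorphisms form the category $\mathsf{Alg}\,\mathcal S$.

Fix a variable $p$. A *context* is a formula $\delta(p,\bar z)$ whose other variables are regarded as parameters. We use the following standard facts; see [7] and, for (F3), [8, Theorem 2.2].

- **(F1)** Inverse images of filters under homomorphisms are filters. If $\mathcal S$ is finitary, then $\mathrm{Fg}_{\mathcal S}$ is finitary on every algebra.
- **(F2)** The largest congruence $\theta$ of $\mathbf A$ included in $\equiv$ relates $a$ and $b$ exactly when $\delta(a,\bar c)\equiv\delta(b,\bar c)$ for all contexts $\delta$ and all $\bar c$ in $A$. The quotient $\mathbf A/\theta$ is an $\mathcal S$-algebra, and taking inverse images is an isomorphism from $\mathrm{Fi}_{\mathcal S}(\mathbf A/\theta)$ onto $\mathrm{Fi}_{\mathcal S}(\mathbf A)$.
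- **(F3)** $\mathcal S$ is congruential if and only if $\equiv$ is the identity on every $\mathcal S$-algebra.

A proper filter $P$ is *irreducible* if it is not the intersection of two strictly larger filters. It is *prime* if $F\cap G\subseteq P$ implies $F\subseteq P$ or $G\subseteq P$, for all filters $F,G$. In a distributive lattice of filters the two notions agree.

**Lemma 2.2.** *A filter $P$ is prime if and only if $P^c$ is non-empty and up-directed under $\le$.*

*Proof.* It suffices to test primeness on principal filters. For $a,b\notin P$, the condition $\mathrm{Fg}_{\mathcal S}(a)\cap\mathrm{Fg}_{\mathcal S}(b)\not\subseteq P$ says that $a$ and $b$ have an upper bound in $P^c$. ∎

### 2.3. The duality of Esteban and Jansana

A *referential algebra* is a pair $\langle X,\mathbf B\rangle$, where $X$ is a possibly empty set and $\mathbf B$ is an algebra whose elements are subsets of $X$. For $x,y\in X$ we put
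$$\xi(x)=\{U\in B:x\in U\},\qquad x\le y\iff\xi(x)\subseteq\xi(y).$$
Let $X_B$ be the set of those $x$ for which $\{U\in B:x\notin U\}$ is non-empty and up-directed under inclusion. The dual objects in [6] are the referential algebras with a topology $\tau$ such that:

- **(Pr1)** $\xi$ is injective and each $\xi(x)$ is an $\mathcal S$-filter of $\mathbf B$;
- **(Pr2)** if $\mathcal V\subseteq B$ is finite and non-empty, $U\in B$ and $\bigcap\mathcal V\subseteq U$, then $U\in\mathrm{Fg}_{\mathcal S}(\mathcal V)$;
- **(Pr3)** $\langle X,\tau\rangle$ is compact;
- **(Pr4)** the elements of $B$ are clopen up-sets, and $X\in B$;
- **(Pr5)** $X_B$ is dense.

With the morphisms and composition recalled in Section 3.4, they form a category $\mathsf{Pr}\,\mathcal S$.

**Theorem 2.3** ([6, Section 3.5]). *If $\mathcal S$ is finitary, congruential and filter-distributive, and has theorems, then $\mathsf{Alg}\,\mathcal S$ and $\mathsf{Pr}\,\mathcal S$ are dually equivalent.*

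Our proofs do not use this theorem.

## 3. A categorical duality

### 3.1. Optimal filters

In this subsection $\mathcal T$ is any finitary logic and $\mathbf A$ is any algebra. Filters and $\mathrm{Fg}$ refer to $\mathcal T$.

By (F1), a set is a filter exactly when it includes $\mathrm{Fg}(U)$ for each of its finite subsets $U$. Hence $\mathrm{Fi}(\mathbf A)$ is closed in $\mathcal P(A)$.

A filter is *$a$-saturated* if it is maximal among the filters that omit $a$. Let $\mathrm{Sat}(\mathbf A)$ be the set of filters that are $a$-saturated for some $a$, and let $\mathrm{Irr}(\mathbf A)$ be the set of irreducible filters. Clearly $\mathrm{Sat}(\mathbf A)\subseteq\mathrm{Irr}(\mathbf A)$. By Zorn's lemma every filter that omits $a$ extends to an $a$-saturated one, so $\mathrm{Sat}(\mathbf A)$ is a closure base.

**Definition 3.1.** For finite $U,V\subseteq A$ we write $U\rhd V$ if
$$\bigcap_{b\in V}\mathrm{Fg}(W\cup\{b\})\subseteq\mathrm{Fg}(W\cup U)\quad\text{for every }W\subseteq A.$$
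A set $F\subseteq A$ is *optimal* if $U\rhd V$ and $U\subseteq F$ imply $F\cap V\ne\emptyset$. We denote the family of optimal sets by $\mathrm{Op}(\mathbf A)$.

Thus $U\rhd V$ says that from $U$ one may argue by the cases in $V$, under any side assumptions.

**Lemma 3.2.** *For finite $U,V\subseteq A$ the following are equivalent:*

1. *$U\rhd V$;*
2. *$\mathrm{Irr}(\mathbf A)$ satisfies $(U,V)$;*
3. *$\mathrm{Sat}(\mathbf A)$ satisfies $(U,V)$.*

*Proof.* Assume (1), and let $P$ be an irreducible filter including $U$. Taking $W=P$ gives $P=\bigcap_{b\in V}\mathrm{Fg}(P\cup\{b\})$. Since $P$ is proper, $V$ is non-empty. By irreducibility $P=\mathrm{Fg}(P\cup\{b\})$ for some $b\in V$, so $b\in P$. This proves (2), and (2) implies (3).

Assume (3), and let $a\notin\mathrm{Fg}(W\cup U)$. Choose an $a$-saturated $P\supseteq W\cup U$. It contains some $b\in V$, whence $a\notin\mathrm{Fg}(W\cup\{b\})$. This proves (1). ∎

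By Lemma 2.1 and the closedness of $\mathrm{Fi}(\mathbf A)$ we obtain the following.

**Corollary 3.3.** *We have $\mathrm{Op}(\mathbf A)=\overline{\mathrm{Irr}(\mathbf A)}=\overline{\mathrm{Sat}(\mathbf A)}$. This is a closed closure base for $\mathrm{Fi}(\mathbf A)$, and it satisfies $(U,V)$ exactly when $U\rhd V$.*

**Proposition 3.4.** *Let $Y\subseteq\mathcal P(A)$ be closed. Suppose that, for all finite $U\subseteq A$ and all $a\in A$, the family $Y$ satisfies $(U,\{a\})$ if and only if $a\in\mathrm{Fg}(U)$. Then:*

1. *$Y$ is a closure base for $\mathrm{Fi}(\mathbf A)$;*
2. *the maximal elements of $\{Q\in Y:a\notin Q\}$ are exactly the $a$-saturated filters;*
3. *$\mathrm{Op}(\mathbf A)\subseteq Y$.*

*In particular, $\mathrm{Op}(\mathbf A)$ is the least closed closure base.*

*Proof.* (1) The members of $Y$ are filters, by finitarity. Let $F$ be a filter and $a\notin F$. The closed sets $Y\cap[U;\{a\}]$, for finite $U\subseteq F$, are non-empty and form a down-directed family. By compactness they have a common element $Q$. Then $Q\in Y$, $F\subseteq Q$ and $a\notin Q$.

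(2) If $F$ is $a$-saturated, the set $Q$ just found equals $F$. So $F$ belongs to $Y$ and is maximal among its members that omit $a$. Conversely, such a maximal member extends to an $a$-saturated filter. That filter lies in $Y$, so the two coincide.

(3) By (2), $\mathrm{Sat}(\mathbf A)\subseteq Y$. Apply Corollary 3.3.

The last assertion follows because every closed closure base satisfies the hypothesis. ∎

**Remark 3.5.** If $\mathrm{Fi}(\mathbf A)$ is distributive, then $\bigcap_{b\in V}\mathrm{Fg}(W\cup\{b\})$ is the join of $\mathrm{Fg}(W)$ and $\bigcap_{b\in V}\mathrm{Fg}(b)$. So $U\rhd V$ reduces to $\bigcap_{b\in V}\mathrm{Fg}(b)\subseteq\mathrm{Fg}(U)$. This is the inclusion used to define strong ideals in [6]. Under the hypotheses of Theorem 2.3, the optimal filters of [6] are the filters whose complements are strong ideals [6, Section 2.3], so they are the same as ours.

**Example 3.6.** The $\{\wedge,\top\}$-fragment of classical logic is finitary and congruential, and has theorems. Its algebras are the meet-semilattices with top, and its filters are the usual ones. Let $\mathbf M$ consist of $0$, $1$ and an infinite antichain $a_0,a_1,\dots$ between them.

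The definition in [6] calls a filter optimal when it forms a maximal disjoint pair with a strong ideal. The strong ideals of $\mathbf M$ are $\{0\}$, the sets $\{0,a_n\}$, and $M$. That definition therefore yields just the filters ${\uparrow}a_n$, which form an infinite discrete space. Definition 3.1 adds their limit $\{1\}$. None of these filters has an up-directed complement, so (Pr5) must be replaced as well.

### 3.2. Representation theorem for $\mathcal S$-algebras

From now on $\mathcal S$ is an arbitrary logic.

**Definition 3.7.** Let $\Delta$ be a set of contexts with $p\in\Delta$. A *$\Delta$-trace* on an $\mathcal S$-algebra $\mathbf A$ is a set
$$\{a\in A:\delta(a,\bar c)\in F\},\qquad \delta\in\Delta,\quad \bar c\text{ in }A,\quad F\in\mathrm{Fi}_{\mathcal S}(\mathbf A).$$
The set $\Delta$ is *separating* if, in every $\mathcal S$-algebra, any two distinct elements are separated by a $\Delta$-trace.

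By (F2), the set of all contexts is separating for every logic. By (F3), $\{p\}$ is separating exactly when $\mathcal S$ is congruential. We fix a separating set $\Delta$.

**Definition 3.8.** The *companion* $\mathcal T$ of $(\mathcal S,\Delta)$ is defined as follows. We put $\Gamma\vdash_{\mathcal T}\psi$ if there is a finite $\Gamma_0\subseteq\Gamma$ such that $v[\Gamma_0]\subseteq D$ implies $v(\psi)\in D$, for every $\mathcal S$-algebra $\mathbf A$, every $\Delta$-trace $D$ on $\mathbf A$ and every $v\in\mathrm{Hom}(\mathbf{Fm},\mathbf A)$.

This is the finitary part of the logic of a class of matrices, so it is a finitary logic.

**Lemma 3.9.** *Every $\mathcal S$-filter is a $\mathcal T$-filter, and the $\mathcal T$-filters separate the elements of each $\mathcal S$-algebra. If $\mathcal S$ is finitary and $\Delta=\{p\}$, then $\mathcal T=\mathcal S$.*

*Proof.* By (F2) applied to $\mathbf{Fm}$, each $\mathcal S$-theory is the inverse image of an $\mathcal S$-filter of an $\mathcal S$-algebra. That filter is a trace, because $p\in\Delta$. Hence ${\vdash_{\mathcal T}}\subseteq{\vdash_{\mathcal S}}$, which gives the first claim. The second holds because traces are $\mathcal T$-filters. If $\Delta=\{p\}$, all traces are $\mathcal S$-filters, so every rule of $\mathcal S$ with finitely many premises holds in $\mathcal T$. This gives the third claim. ∎

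For the rest of Section 3, unqualified filters and the symbols $\mathrm{Fi}$, $\mathrm{Fg}$, $\mathrm{Sat}$, $\mathrm{Irr}$, $\mathrm{Op}$ and $\rhd$ refer to $\mathcal T$.

**Theorem 3.10.** *Let $\mathbf A$ be an $\mathcal S$-algebra and $Y$ a closure base for $\mathrm{Fi}(\mathbf A)$. The map $\varphi_Y(a)=\{P\in Y:a\in P\}$ is injective, and for $U\cup\{a\}\subseteq A$,*
$$a\in\mathrm{Fg}(U)\iff\bigcap\varphi_Y[U]\subseteq\varphi_Y(a).$$

*Proof.* The equivalence says that $\mathrm{Fg}(U)$ is the intersection of the members of $Y$ that include $U$. Since the filters separate the elements of $A$, so do the members of $Y$. ∎

Transporting the operations gives an algebra $\varphi_Y[\mathbf A]\cong\mathbf A$. When $Y=\mathrm{Op}(\mathbf A)$ we write $\varphi_{\mathbf A}$ for $\varphi_Y$.

**Example 3.11.** Let $\mathsf K$ be a variety of modal algebras or of commutative integral residuated lattices, and let $\mathcal S$ be the logic that preserves the value $1$ in $\mathsf K$. Then $\mathsf{Alg}\,\mathcal S=\mathsf K$. Take $\Delta=\{p,\ z\to p\}$.

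Every trace is a lattice filter, and each ${\uparrow}c=\{a:c\to a=1\}$ is a trace. Hence $\Delta$ is separating, and $\Gamma\vdash_{\mathcal T}\psi$ holds exactly when $\mathsf K$ satisfies $\bigwedge\Gamma_0\le\psi$ for some finite $\Gamma_0\subseteq\Gamma$. So $\mathcal T$ is the local modal logic, or the logic preserving degrees of truth of [3]. Its filters on members of $\mathsf K$ are the lattice filters. For modal algebras and MV-algebras, $\mathrm{Op}(\mathbf A)$ is the usual space of prime lattice filters.

**Remark 3.12.** One cannot always use $\mathcal S$-filters as the points. For global S5, the four-element simple algebra $\mathbf A$ has only the filters $\{1\}$ and $A$. The automorphism that exchanges its atoms fixes both. No construction that dualizes a homomorphism through inverse images of $\mathcal S$-filters can distinguish this automorphism from the identity.

### 3.3. $(\mathcal S,\Delta)$-Priestley spaces

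Let $\langle X,\mathbf B\rangle$ be a referential algebra. We call $Y\subseteq X$ *normal* if $F_Y=\{U\in B:Y\subseteq U\}$ is an $\mathcal S$-filter. This means that the rules of $\mathcal S$ preserve truth throughout $Y$.

**Definition 3.13.** An *$(\mathcal S,\Delta)$-Priestley space* is a referential algebra with a topology, $\mathfrak X=\langle X,\tau,\mathbf B\rangle$, such that:

- **(P1)** $\langle X,\tau\rangle$ is compact, and the elements of $B$ are clopen and separate its points;
- **(P2)** for all finite $\mathcal V\subseteq B$ and all $U\in B$, we have $\bigcap\mathcal V\subseteq U$ if and only if $U\in\mathrm{Fg}(\mathcal V)$;
- **(P3)** $\bigcup_{U\in B}\max(U^c)$ is dense;
- **(P4)** for distinct $U,V\in B$ there are $\delta\in\Delta$, a tuple $\bar W$ in $B$, and a normal closed up-set that is included in exactly one of $\delta^{\mathbf B}(U,\bar W)$ and $\delta^{\mathbf B}(V,\bar W)$.

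By (P1), $\langle X,\tau,\le\rangle$ is a Priestley space and the elements of $B$ are clopen up-sets. By (P2), inclusion on $B$ is the order $\le$ that $\mathcal T$ determines on $\mathbf B$.

**Proposition 3.14.** *Suppose that $\langle X,\tau,\mathbf B\rangle$ satisfies (P1) and (P2). Then:*

1. *$\xi$ is an order homeomorphism of $X$ onto a closed closure base for $\mathrm{Fi}(\mathbf B)$, and $\mathrm{Op}(\mathbf B)\subseteq\xi[X]$;*
2. *(P3) holds if and only if $\xi[X]=\mathrm{Op}(\mathbf B)$;*
3. *(P4) holds if and only if $\mathbf B$ is an $\mathcal S$-algebra.*

*Proof.* (1) By (P1), $\xi:X\to\mathcal P(B)$ is a continuous injection from a compact space to a Hausdorff space. It is therefore a homeomorphism onto a closed set, and it is an order embedding by the definition of $\le$. Axiom (P2) is precisely the hypothesis of Proposition 3.4 for $\xi[X]$.

(2) By Proposition 3.4(2), $\xi$ maps $\bigcup_{U\in B}\max(U^c)$ onto $\mathrm{Sat}(\mathbf B)$, whose closure is $\mathrm{Op}(\mathbf B)$.

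(3) Let $F$ be an $\mathcal S$-filter of $\mathbf B$, and let $Y=\bigcap F$. This is a closed up-set, and $Y=\{x:F\subseteq\xi(x)\}$. Since $F$ is a $\mathcal T$-filter, (1) gives $F=\bigcap_{x\in Y}\xi(x)=F_Y$. So the $\mathcal S$-filters are exactly the sets $F_Y$ with $Y$ a normal closed up-set.

Thus (P4) says that for distinct $U,V$ some $\mathcal S$-filter contains exactly one of $\delta(U,\bar W)$ and $\delta(V,\bar W)$, for some $\delta\in\Delta$ and some $\bar W$. This holds in $\mathcal S$-algebras because $\Delta$ is separating. Conversely, it makes the congruence $\theta$ of (F2) the identity, so that $\mathbf B$ is an $\mathcal S$-algebra. ∎

Items (1) and (2) express the minimality of our spaces. Every structure that satisfies (P1) and (P2) contains a closed copy of $\mathrm{Op}(\mathbf B)$, and (P3) says that it has no other points.

If $\mathcal S$ is finitary and $\Delta=\{p\}$, then (P4) is redundant. Indeed, $\mathcal T=\mathcal S$, and by (P2) the relation $\equiv$ is the identity on $\mathbf B$.

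**Corollary 3.15.** *Let $\mathbf A$ be an $\mathcal S$-algebra and $Y$ a closed closure base for $\mathrm{Fi}(\mathbf A)$, with the subspace topology $\tau$. Then $\langle Y,\tau,\varphi_Y[\mathbf A]\rangle$ satisfies (P1), (P2) and (P4). Moreover,*
$$\mathfrak{Op}(\mathbf A)=\langle\mathrm{Op}(\mathbf A),\tau,\varphi_{\mathbf A}[\mathbf A]\rangle$$
*is an $(\mathcal S,\Delta)$-Priestley space.*

*Proof.* Axiom (P1) is clear, (P2) follows from Theorem 3.10, and (P4) follows from Proposition 3.14(3). Here $\xi(P)=\varphi_Y[P]$, and isomorphisms carry optimal filters onto optimal filters. So for $Y=\mathrm{Op}(\mathbf A)$, Proposition 3.14(2) gives (P3). ∎

### 3.4. Morphisms between $(\mathcal S,\Delta)$-Priestley spaces

**Definition 3.16.** A *morphism* from $\mathfrak X_1$ to $\mathfrak X_2$ is a relation $R\subseteq X_1\times X_2$ such that:

- **(R1)** $\Box_R$ restricts to a homomorphism $\mathbf B_2\to\mathbf B_1$;
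- **(R2)** if $(x,y)\notin R$, then some $U\in B_2$ includes $R(x)$ and omits $y$.

We write $\Box_R$ also for this homomorphism. For $h\in\mathrm{Hom}(\mathbf B_2,\mathbf B_1)$ we put
$$\rho(h)=\{(x,y)\in X_1\times X_2:h^{-1}[\xi_1(x)]\subseteq\xi_2(y)\}.$$

**Proposition 3.17.** *The assignments $R\mapsto\Box_R$ and $h\mapsto\rho(h)$ are mutually inverse bijections between the morphisms $\mathfrak X_1\to\mathfrak X_2$ and the homomorphisms $\mathbf B_2\to\mathbf B_1$.*

*Proof.* Let $h$ be a homomorphism and $x\in X_1$. The set $h^{-1}[\xi_1(x)]$ is a filter of $\mathbf B_2$. By Proposition 3.14(1) it is the intersection of the filters $\xi_2(y)$ with $y\in\rho(h)(x)$. Therefore, for $U\in B_2$,
$$x\in h(U)\iff\rho(h)(x)\subseteq U.$$
So $\Box_{\rho(h)}=h$, and (R1) holds. If $(x,y)\notin\rho(h)$, there is $U\in B_2$ with $x\in h(U)$ and $y\notin U$. The equivalence then gives (R2).

Now let $R$ be a morphism. A pair $(x,y)$ is in $\rho(\Box_R)$ exactly when every $U\in B_2$ that includes $R(x)$ contains $y$. By (R2) this holds exactly when $(x,y)\in R$. ∎

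For morphisms $R:\mathfrak X_1\to\mathfrak X_2$ and $R'\colon\mathfrak X_2\to\mathfrak X_3$ we define
$$R'\star R=\rho(\Box_R\circ\Box_{R'}).$$
This is the composition of [2, 6]. By Proposition 3.17 it is associative, with identities $\rho(\mathrm{id})={\le}$. We denote the resulting category by $\mathsf{Pr}_\Delta\,\mathcal S$.

### 3.5. The functors

For a space $\mathfrak X$ and a morphism $R$ we put $\mathfrak X^\bullet=\mathbf B$ and $R^\bullet=\Box_R$. For a homomorphism $h:\mathbf A_1\to\mathbf A_2$ of $\mathcal S$-algebras we put
$$\mathfrak{Op}(h)=R_h=\{(P,Q)\in\mathrm{Op}(\mathbf A_2)\times\mathrm{Op}(\mathbf A_1):h^{-1}[P]\subseteq Q\}.$$

**Theorem 3.18.** *For every logic $\mathcal S$ and every separating set $\Delta$, the functors $\mathfrak{Op}$ and $(\cdot)^\bullet$ form a dual equivalence between $\mathsf{Alg}\,\mathcal S$ and $\mathsf{Pr}_\Delta\,\mathcal S$.*

*Moreover, each space $\mathfrak X$ is order homeomorphic to $\mathfrak{Op}(\mathfrak X^\bullet)$ by means of $\xi$. Each isomorphism $R$ of $\mathsf{Pr}_\Delta\,\mathcal S$ has the form $R(x)={\uparrow}f(x)$ for an order homeomorphism $f$.*

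*Proof.* By Propositions 3.14(3) and 3.17, $(\cdot)^\bullet$ is a full and faithful contravariant functor into $\mathsf{Alg}\,\mathcal S$. Unfolding the definitions gives
$$R_h=\rho\big(\varphi_{\mathbf A_2}\circ h\circ\varphi_{\mathbf A_1}^{-1}\big).$$
Together with Corollary 3.15, this shows that $\mathfrak{Op}$ is a contravariant functor. It also gives $\Box_{R_h}\circ\varphi_{\mathbf A_1}=\varphi_{\mathbf A_2}\circ h$, so the maps $\varphi_{\mathbf A}$ form a natural isomorphism.

For a space $\mathfrak X$, let
$$E_{\mathfrak X}=\rho(\varphi_{\mathbf B}^{-1})=\{(x,P)\in X\times\mathrm{Op}(\mathbf B):\xi(x)\subseteq P\}.$$
This is an isomorphism $\mathfrak X\to\mathfrak{Op}(\mathbf B)$, since $\varphi_{\mathbf B}^{-1}$ is an isomorphism. For $R:\mathfrak X_1\to\mathfrak X_2$, the functor $(\cdot)^\bullet$ sends both $\mathfrak{Op}(\Box_R)\star E_{\mathfrak X_1}$ and $E_{\mathfrak X_2}\star R$ to $\Box_R\circ\varphi_{\mathbf B_2}^{-1}$. By faithfulness these two morphisms are equal, so $E$ is natural.

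The claim about $\xi$ is Proposition 3.14. Finally, if $R$ is an isomorphism, so is $h=\Box_R$. Then $h^{-1}[\cdot]$ is an order homeomorphism of $\mathrm{Op}(\mathbf B_1)$ onto $\mathrm{Op}(\mathbf B_2)$. Take $f=\xi_2^{-1}\circ h^{-1}[\cdot]\circ\xi_1$ and use $R=\rho(h)$. ∎

**Theorem 3.19.** *If $\mathcal S$ is finitary, congruential and filter-distributive, and has theorems, then $\mathsf{Pr}_{\{p\}}\,\mathcal S=\mathsf{Pr}\,\mathcal S$, and the functors are those of [6].*

*Proof.* Here $\mathcal T=\mathcal S$, and (P4) is redundant. The definitions of morphism and composition agree, so we compare the objects.

Assume (Pr1)–(Pr4). Then (P1) holds. The right-to-left half of (P2) follows from (Pr1), and the other half is (Pr2) when $\mathcal V\ne\emptyset$. Any value in $\mathbf B$ of a theorem belongs to every $\xi(x)$, so it equals $X$. Hence $X\in\mathrm{Fg}(\emptyset)$, which settles the case $\mathcal V=\emptyset$.

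Conversely, assume (P1) and (P2). Then (Pr1)–(Pr3) hold, by Proposition 3.14(1). Any value of a theorem lies in $\mathrm{Fg}(\emptyset)$, so it equals $X$ by (P2). This gives (Pr4).

It remains to compare (Pr5) and (P3) in the presence of these axioms. Lemma 2.2, distributivity and the inclusion $\mathrm{Irr}(\mathbf B)\subseteq\xi[X]$ give $\xi[X_B]=\mathrm{Irr}(\mathbf B)$. By Corollary 3.3, (Pr5) holds exactly when $\xi[X]=\mathrm{Op}(\mathbf B)$. By Proposition 3.14(2) this is (P3).

The functors agree by Remark 3.5 and their definitions. ∎

### 3.6. A duality with functions as morphisms

Relations are needed above because the inverse image of an optimal filter need not be optimal. We now determine the least enlargement of the spaces that makes them unnecessary.

**Definition 3.20.** Let $\mathbf A$ be an $\mathcal S$-algebra and let $U,V\subseteq A$ be finite. We write $U\rhd^*V$ if $h[U]\rhd h[V]$ for every homomorphism $h$ from $\mathbf A$ to an $\mathcal S$-algebra. A set $F\subseteq A$ is *stable* if $U\rhd^*V$ and $U\subseteq F$ imply $F\cap V\neq\emptyset$. We denote the family of stable sets by $\mathrm{St}(\mathbf A)$.

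**Proposition 3.21.** *Each $\mathrm{St}(\mathbf A)$ is a closed closure base for $\mathrm{Fi}(\mathbf A)$, and it satisfies $(U,V)$ exactly when $U\rhd^*V$. Inverse images of stable filters under homomorphisms of $\mathcal S$-algebras are stable. Among the assignments of closed closure bases to $\mathcal S$-algebras that are preserved under inverse images, $\mathrm{St}$ is the least.*

*Proof.* Let $Z(\mathbf A)$ consist of the sets $h^{-1}[P]$, where $h:\mathbf A\to\mathbf A'$ is a homomorphism into an $\mathcal S$-algebra and $P\in\mathrm{Op}(\mathbf A')$. By Corollary 3.3, $Z(\mathbf A)$ satisfies $(U,V)$ exactly when $U\rhd^*V$. By Lemma 2.1, $\mathrm{St}(\mathbf A)=\overline{Z(\mathbf A)}$, and it satisfies the same pairs. Since $\mathrm{Op}(\mathbf A)\subseteq Z(\mathbf A)\subseteq\mathrm{Fi}(\mathbf A)$, its closure is a closure base.

For $g:\mathbf A\to\mathbf A'$, the continuous map $g^{-1}[\cdot]$ sends $Z(\mathbf A')$ into $Z(\mathbf A)$. It therefore sends $\mathrm{St}(\mathbf A')$ into $\mathrm{St}(\mathbf A)$.

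Any assignment as in the statement includes $\mathrm{Op}$, by Proposition 3.4. Hence it includes $Z$, and therefore $\mathrm{St}$. ∎

A *stable $(\mathcal S,\Delta)$-space* is a structure $\langle X,\tau,\mathbf B\rangle$ that satisfies (P1), (P2), (P4) and

- **(P3\*)** for all finite $\mathcal U,\mathcal V\subseteq B$, we have $\bigcap\mathcal U\subseteq\bigcup\mathcal V$ if and only if $\mathcal U\rhd^*\mathcal V$.

A morphism of stable spaces is a function $f:X_1\to X_2$ such that $U\mapsto f^{-1}[U]$ is a homomorphism $\mathbf B_2\to\mathbf B_1$.

**Theorem 3.22.** *For every logic $\mathcal S$ and every separating set $\Delta$, the category $\mathsf{Alg}\,\mathcal S$ is dually equivalent to the category of stable $(\mathcal S,\Delta)$-spaces with composition of functions. The morphisms of the latter are continuous and order-preserving.*

*Proof.* Assume (P1), (P2) and (P4). The closed family $\xi[X]$ satisfies $(\mathcal U,\mathcal V)$ exactly when $\bigcap\mathcal U\subseteq\bigcup\mathcal V$. By Lemma 2.1 and Proposition 3.21, (P3\*) is therefore equivalent to $\xi[X]=\mathrm{St}(\mathbf B)$.

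Consider the contravariant functor that sends $\mathfrak X$ to $\mathbf B$ and $f$ to $f^{-1}[\cdot]$. It takes values in $\mathsf{Alg}\,\mathcal S$ by Proposition 3.14(3). It is essentially surjective by Corollary 3.15 with $Y=\mathrm{St}(\mathbf A)$.

Let $h:\mathbf B_2\to\mathbf B_1$ be a homomorphism. A function $f$ satisfies $f^{-1}[U]=h(U)$ for all $U\in B_2$ exactly when
$$\xi_2(f(x))=h^{-1}[\xi_1(x)]\quad\text{for all }x\in X_1.$$
The right-hand side is stable, so this equation defines a unique $f$. Hence the functor is full and faithful. The same equation shows that $f$ is continuous and order-preserving. ∎

**Examples 3.23.**

(a) For the logic of Example 3.6, axiom (P2) says just that $\wedge$ is intersection and $\top$ is $X$. So the category of all meet-semilattices with top is dual to a category of compact spaces, each with a family of clopen sets that separates points, is closed under finite intersections, and satisfies (P3). For distributive semilattices the points are the optimal filters of [2], with the conventions of [6, Section 2.2].

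Every filter is the inverse image of $\{1\}$ under a homomorphism to the two-element semilattice. So all filters are stable, and Theorem 3.22 yields the spaces of Hofmann–Mislove–Stralka duality [12].

(b) The algebras of the $\leftrightarrow$-fragment of classical logic are the Boolean groups, and the filters are the subgroups. The irreducible filters are the subgroups of index $2$. The optimal filters are these together with $A$ when $A$ is infinite, because then every finite set lies in one of them. The stable filters are the kernels of all characters, so $\mathrm{St}(\mathbf A)$ is the underlying space of the Pontryagin dual.

(c) For bounded distributive lattices, Heyting algebras and modal algebras (with $\Delta$ as in Example 3.11 in the last case), the optimal and the stable filters are the prime lattice filters. We recover the spaces and maps of the dualities of Priestley [15], Esakia, and Jónsson and Tarski; see [10].

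## 4. Dual correspondence of some logical properties

In this section $\mathcal S$ is finitary and congruential, and $\Delta=\{p\}$, so $\mathcal T=\mathcal S$. Spaces and morphisms are those of $\mathsf{Pr}_{\{p\}}\,\mathcal S$.

### 4.1. Filter-distributivity

Filter-distributivity is no longer a standing assumption, and it can now be recognized in the dual category.

**Theorem 4.1.** *The logic $\mathcal S$ is filter-distributive if and only if, in every space, $\max(U^c)\subseteq X_B$ for all $U\in B$.*

*Proof.* By Proposition 3.4(2), Lemma 2.2 and Theorem 3.18, the condition says that all saturated filters of $\mathcal S$-algebras are prime. This holds if $\mathcal S$ is filter-distributive, since saturated filters are irreducible.

Conversely, assume the condition and let $\mathbf A$ be an $\mathcal S$-algebra. The map $F\mapsto\{P\in\mathrm{Sat}(\mathbf A):F\not\subseteq P\}$ is injective and sends joins to unions. By primeness it also preserves binary intersections. So $\mathrm{Fi}(\mathbf A)$ embeds in a power set lattice and is distributive. By (F2) the same holds for every algebra. ∎

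### 4.2. The property of disjunction

A set of formulas $\nabla(p,q)$ in the variables $p,q$ is a *disjunction* for $\mathcal S$ if
$$\mathrm{Fg}(W\cup\nabla(a,b))=\mathrm{Fg}(W\cup\{a\})\cap\mathrm{Fg}(W\cup\{b\})\tag{D}$$
holds in $\mathbf{Fm}$ for all $W,a,b$. For a finitary logic, (D) then holds in every algebra [5, Corollary 2.5.4].

In [6, Section 4.2], dual conditions are derived from the existence of a finite disjunction, but they are only shown to give back a possibly infinite one. We obtain an exact correspondence, without assuming distributivity or theorems. A morphism $R$ is *partially functional* if each $R(x)$ is empty or of the form ${\uparrow}y$.

**Proposition 4.2.** *If $\mathcal S$ has a disjunction, finite or not, then every morphism is partially functional, and every proper stable filter is optimal.*

*Proof.* Call a filter $F$ *$\nabla$-prime* if $\nabla(a,b)\subseteq F$ implies $a\in F$ or $b\in F$. By (D), irreducible filters are $\nabla$-prime. Conversely, a proper $\nabla$-prime filter $F$ is irreducible. Indeed, if $F=G\cap H$ with $a\in G\setminus F$ and $b\in H\setminus F$, then (D) gives $\nabla(a,b)\subseteq F$, a contradiction.

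Inverse images preserve $\nabla$-primeness. So for $h:\mathbf A\to\mathbf A'$, the map $h^{-1}[\cdot]$ sends $\mathrm{Irr}(\mathbf A')$ into $\mathrm{Irr}(\mathbf A)\cup\{A\}$. By continuity it sends $\mathrm{Op}(\mathbf A')$ into the closed set $\mathrm{Op}(\mathbf A)\cup\{A\}$. The claim on morphisms follows from $R=\rho(\Box_R)$, and the claim on stable filters follows from $\mathrm{St}(\mathbf A)=\overline{Z(\mathbf A)}$. ∎

**Theorem 4.3.** *The logic $\mathcal S$ has a finite disjunction if and only if every morphism is partially functional and every space satisfies $X_B=X\setminus\bigcap B$.*

*Proof.* Let $\nabla$ be a finite disjunction. The morphisms are partially functional by Proposition 4.2. By (D) we have $\nabla(U,V)\rhd\{U,V\}$ in the algebra of any space. So if $x\notin U\cup V$, the optimal filter $\xi(x)$ omits some $W\in\nabla(U,V)$. By (D) and (P2), $W\supseteq U\cup V$. Thus $\{U\in B:x\notin U\}$ is up-directed, and $x\in X_B$ exactly when this set is non-empty.

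For the converse, first let $U,V\in B$ in any space. Each point of the compact set $(U\cup V)^c$ lies in $X_B$, so it is omitted by some $W\in B$ that includes $U\cup V$. By compactness, $U\cup V$ is the intersection of finitely many such $W$.

Apply this to the dual of $\mathbf L=\mathbf{Fm}/{\equiv}$. By (F2) we may identify the filters of $\mathbf L$ with the theories. We obtain a finite set $\Theta$ of formulas such that, for every optimal $P$,
$$\Theta\subseteq P\iff p\in P\text{ or }q\in P.\tag{$*$}$$
This equivalence also holds for the improper theory.

Each substitution $\sigma$ induces an endomorphism $h$ of $\mathbf L$. For optimal $P$ we have $h^{-1}[P]=\bigcap R_h(P)$, because $\mathrm{Op}(\mathbf L)$ is a closure base. Since $R_h$ is partially functional, this filter is optimal or improper. Applying $(*)$ to it gives
$$\sigma[\Theta]\subseteq P\iff\sigma(p)\in P\text{ or }\sigma(q)\in P.$$

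Obtain $\nabla(p,q)$ from $\Theta$ by replacing every variable other than $q$ with $p$. Given formulas $\alpha,\beta$, let $\sigma$ send $q$ to $\beta$ and all other variables to $\alpha$. Then $\sigma[\Theta]=\nabla(\alpha,\beta)$. So an optimal theory includes $\nabla(\alpha,\beta)$ exactly when it contains $\alpha$ or $\beta$. Intersecting the optimal theories that include a given set $W$ and have this property yields (D). ∎

**Remark 4.4.** The conditions in [6, Section 4.2] make no exception for the improper filter, but an exception is needed. Consider the $\{\wedge,\vee,\top\}$-fragment of classical logic. The two-element algebra has the single optimal filter $\{1\}$, and its constant endomorphism with value $1$ has the empty dual relation. Likewise, the improper filter of the chain of non-positive integers is optimal and does not lie in $X_B$.
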